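\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bn}{{\boldsymbol{\nu}}}
\newcommand{\bs}{{\boldsymbol{\sigma}}}
\newcommand{\bi}{{\mathbf{i}}}
\newcommand{\bj}{{\mathbf{j}}}
\newcommand{\bh}{{\mathbf{h}}}
\newcommand{\bk}{{\mathbf{k}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SF}{\mathsf{S}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{On the Leclerc--Thibon product theorem in categorical representations of arbitrary level}
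\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The product theorem of Leclerc and Thibon and its higher level extension by Iijima are formal analogues, for canonical bases of Fock spaces, of the Steinberg--Lusztig tensor product theorem. We prove a product theorem for modules. It holds in the RoCK blocks of every categorical representation of a symmetric affine Lie algebra, in any level, when the characteristic is zero or exceeds the weight. Each indecomposable projective is obtained in exactly one way by applying a Schur functor to a restricted projective. This gives Littlewood--Richardson formulas for decomposition numbers of Ariki--Koike algebras, cyclotomic Cherednik algebras and finite classical groups at unitary primes. We also prove the $q$-analogue for based modules of all affine types.
\end{abstract}

\section{Introduction}

Uglov \cite{U} constructed two canonical bases $G^{\pm}(\bl;\boldsymbol{s})$ of the $q$-deformed Fock space of $U_q(\widehat{\mathfrak{sl}}_n)$ with multi charge $\boldsymbol{s}\in\mathbb{Z}^{\ell}$. They are indexed by $\ell$-tuples of partitions. Write $\bl=\widetilde{\bl}+n\check{\bl}$, where every component of $\widetilde{\bl}$ is $n$-restricted.

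\medskip
\noindent{\bf Theorem A} (Leclerc--Thibon \cite{LT} for $\ell=1$, Iijima \cite{I}).
{\it If $s_j-s_{j+1}\ge|\bl|$ for $1\le j<\ell$, then
\[ G^-(\bl;\boldsymbol{s})=S_{\check{\bl}}\,G^-(\widetilde{\bl};\boldsymbol{s}), \]
where $S_{\check{\bl}}$ is a product of Schur functions in commuting operators.}
\medskip

The proof uses the bar involution. It therefore gives information on modules only when their classes are known to form the canonical basis. This fails in general for Ariki--Koike algebras in positive characteristic. For finite classical groups at unitary primes, whose unipotent modules categorify Fock spaces of level two, the general decomposition matrix is unknown. We show that a product theorem holds in all these categories, and that it follows from the categorical action alone.

Let $\g$ be a symmetric affine Lie algebra with $r+1$ simple roots and null root $\delta$. Let $\C=\bigoplus_\xi\C_\xi$ be a categorical representation of $\g$ of positive level, over a field of characteristic $p\ge0$ (Definition \ref{def:cat}). A weight $\xi$ is \emph{RoCK} if $\C_{\xi+\alpha+m\delta}=0$ for all $m\ge0$ and all positive roots $\alpha$ of the finite root system. This condition takes the place of the inequalities in Theorem A. Every $\C_\xi$ is derived equivalent to one with $\xi$ RoCK. Let $w(\xi)$ be the largest $k$ with $\C_{\xi+k\delta}\ne0$.

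For $\alpha$ a sum of simple roots, $E_\alpha$ denotes the direct sum of all products of the functors $E_i$ of total weight $\alpha$. A simple object $D$ of RoCK weight is \emph{restricted} if $E_{k\delta}D=0$ for all $k>0$. To an $r$-tuple of partitions $\bl$ of size $k$ one attaches a simple module $L_\bl$ over the KLR algebra $R_{k\delta}$ and an exact functor $\SF_\bl\colon\C_{\xi+k\delta}\to\C_\xi$ (see \S3.1). We write $P(D)$ for the projective cover of $D$.

\medskip
\noindent{\bf Theorem B} (Theorems \ref{thm:branch} and \ref{thm:main}).
{\it Let $\xi$ be RoCK. The simple objects of $\C_\xi$ are in canonical bijection with the pairs $(\bl,D)$, where $D$ is a restricted simple object of $\C_{\xi+|\bl|\delta}$. Denote them by $L(\bl,D)$ and their projective covers by $P(\bl,D)$. If $p=0$ or $p>w(\xi)$, then
\[ P(\bl,D)\cong\SF_\bl\,P(D), \]
and for every $j\ge0$ the object $E_{j\delta}L(\bl,D)$ is semisimple:
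\[ E_{j\delta}L(\bl,D)\cong\bigoplus_{|\bmu|=j,\ \bn}\bigl(L_\bmu\otimes L(\bn,D)\bigr)^{\oplus c^{\bl}_{\bmu\bn}} . \]}

For canonical bases the symmetry of $\g$ is not needed.

\medskip
\noindent{\bf Theorem C} (Theorem \ref{thm:q}).
{\it Let $\g$ be any affine Lie algebra, $M$ a based $U_q(\g)$-module of positive level, and $\xi$ a RoCK weight. The canonical basis of $M_\xi$ consists of the vectors $S_\bl G(b)$ with $b$ restricted of weight $\xi+|\bl|\delta$, each occurring once. Here $S_\bl$ is the Schur function in imaginary root vectors of Beck and Nakajima.}
\medskip

Under level-rank duality, the weight spaces of Theorem A are RoCK for $\widehat{\mathfrak{sl}}_\ell$ (Example \ref{ex:uglov}).

Theorem B has the following consequence in representation theory. In a RoCK block of any categorification of Fock spaces, every column of the decomposition matrix is an explicit product of Schur functions times a restricted column (Corollary \ref{cor:dec}). Adjustment matrices reduce in the same way (Corollary \ref{cor:adj}). The restricted simple objects form a basis of the vacuum space of the homogeneous Heisenberg subalgebra, so they are counted by string functions.

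In level one, the decomposition numbers of RoCK blocks were found by Leclerc--Miyachi \cite{LM}, Chuang--Tan \cite{CT} and James--Lyle--Mathas \cite{JLM}. In higher level these blocks were introduced by Lyle, who computed decomposition numbers of Ariki--Koike algebras for pairs of multipartitions with a common multicore \cite{Ly}, and by Webster \cite{W} for general categorical representations. See also \cite{MNSS}. We use the theory of the modules $L_\bl$ due to Kleshchev and Muth \cite{Kl,KM}. Our labelling of simple objects is modelled on the cuspidal decompositions of \cite{Kl,TW} and on the $\mathfrak{sl}_2$-theory of \cite{CR}. The new step is Proposition \ref{key}, which replaces the Mackey theorem in a category with no induction product. Theorem C is a short deduction from \cite{BN}.

We do not compute the restricted projectives, and we do not claim that $\SF_\bl P(D)$ is indecomposable outside RoCK weights. For $0<p\le w(\xi)$ we obtain the bijection in Theorem B but not the product formula.

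Section 2 sets up categorical representations, and Section 3 recalls the imaginary Schur functions. Section 4 derives the main results from Proposition \ref{key}, whose proof occupies Section 5.

\subsection*{Notations}

$\Pi$ is the set of partitions and $\lambda'$ is the transpose of $\lambda$. Schur functions and power sums are written $s_\lambda$ and $\mathsf p_m$. For $\bl,\bmu,\bn\in\Pi^r$ we put $c^{\bl}_{\bmu\bn}=\prod_i c^{\lambda^{(i)}}_{\mu^{(i)}\nu^{(i)}}$, a product of Littlewood--Richardson coefficients. The field $\Bbbk$ is algebraically closed of characteristic $p\ge0$.

\section{Categorical representations of affine Lie algebras}

\subsection{The Heisenberg subalgebra}

Let $\g$ be an affine Lie algebra with positive part $\mathfrak n$ and simple roots $\alpha_i$, $i\in I=\{0,\dots,r\}$. We number them as in \cite{BN}, so that $\alpha_0$ has coefficient $1$ in $\delta$. Let $Q$ be the root lattice and $Q_+$ its positive cone. Fix an additive map $\theta\colon Q\to\mathbb R$ such that $\theta(\delta)=0$ and $\theta(\alpha_1),\dots,\theta(\alpha_r)$ are negative and linearly independent over $\mathbb Q$. Then
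\[ \ker\theta=\mathbb Z\delta . \]
Let $\Phi_\theta$ be the set of positive roots on which $\theta$ is negative. In untwisted types these are the roots $\alpha+m\delta$ with $\alpha$ a finite positive root and $m\ge0$.

There are positive integers $d_1,\dots,d_r$ with $\dim\g_{m\delta}=\#\{i: d_i\mid m\}$ for $m\neq0$. They all equal $1$ in untwisted types. For $\bl\in\Pi^r$ put $|\bl|=\sum_i d_i|\lambda^{(i)}|$.

Put $\mathfrak s_\pm=\bigoplus_{m>0}\g_{\pm m\delta}$. Let $V$ be a $\g$-module of positive level with finite dimensional weight spaces, such that for each $\xi$ we have $V_{\xi+m\delta}=0$ for $m\gg0$. Its \emph{vacuum space} is $\Omega=\{v\in V:\mathfrak s_+v=0\}$. By \cite[\S9.13]{Kac} we have $V\cong U(\mathfrak s_-)\otimes\Omega$. Hence $\Omega\cong V/\mathfrak s_-V$ and
\begin{equation}\label{eq:count}
\dim V_\xi=\sum_{\bl\in\Pi^r}\dim\Omega_{\xi+|\bl|\delta}.
\end{equation}

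\begin{definition}
A weight $\xi$ is \emph{RoCK} for $V$ if $V_{\xi+\beta}=0$ for all $\beta\in\Phi_\theta$.
\end{definition}

By \eqref{eq:count}, $V_\eta=0$ implies $V_{\eta+\delta}=0$. So if $\xi$ is RoCK, then so is $\xi+m\delta$ for all $m\ge0$.

From now on $\g$ is symmetric, that is of type $A^{(1)}$, $D^{(1)}$ or $E^{(1)}$, except in Theorem \ref{thm:BN} and \S\ref{sec:q}.

\subsection{KLR algebras}

For $\alpha\in Q_+$ let $I^\alpha$ be the set of words $\bi=i_1\cdots i_d$ of weight $\alpha_{i_1}+\dots+\alpha_{i_d}=\alpha$. Let $R_\alpha$ be the KLR algebra \cite{KL,R1} over $\Bbbk$, with the standard parameters $Q_{il}(u,v)=\pm(u-v)^{-a_{il}}$ for $i\ne l$. It is generated by idempotents $1_\bi$, dots $x_a$ and crossings $\tau_a$. All its modules below are finite dimensional, with nilpotent dots.

Concatenation embeds $R_\alpha\otimes R_\beta$ in $R_{\alpha+\beta}$, with identity element $1_{\alpha,\beta}$. The basis theorem gives
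\begin{equation}\label{eq:shuffle}
R_{\alpha+\beta}1_{\alpha,\beta}=\sum_{u}\tau_u\,(R_\alpha\otimes R_\beta).
\end{equation}
Here $u$ runs over the shuffles of the two groups of strands, and $\tau_u$ is the product of crossings along a fixed reduced expression of $u$.

\subsection{Categorical representations}

\begin{definition}[\cite{CR,R1}]\label{def:cat}
A \emph{categorical representation} of level $\ell>0$ is a category $\C=\bigoplus_\xi\C_\xi$, indexed by the integral weights of level $\ell$, with the following structure.
\begin{enumerate}
\item[(C1)] Each $\C_\xi$ is the category of finite dimensional modules over a finite dimensional $\Bbbk$-algebra. For each $\xi$, only finitely many $\alpha\in Q_+$ have $\C_{\xi+\alpha}\ne0$.
\item[(C2)] There are exact, locally nilpotent functors $E_i\colon\C_\xi\to\C_{\xi+\alpha_i}$ and $F_i\colon\C_\xi\to\C_{\xi-\alpha_i}$. The functor $F_i$ is left adjoint to $E_i$, with unit $\eta$ and counit $\varepsilon$.
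\item[(C3)] Put $E_\bi=E_{i_d}\cdots E_{i_1}$ and $E_\alpha=\bigoplus_{\bi\in I^\alpha}E_\bi$. There are natural transformations $x\colon E_i\to E_i$, nilpotent on each object, and $\tau\colon E_iE_l\to E_lE_i$, which define actions of the algebras $R_\alpha$ on the functors $E_\alpha$.
\item[(C4)] Let $\sigma\colon F_lE_i\to E_iF_l$ be adjoint to $\tau F_l\circ E_i\eta\colon E_i\to E_lE_iF_l$. If $i\ne l$, it is invertible. If $i=l$ and $m=\langle h_i,\xi\rangle$, the following map is invertible on $\C_\xi$:
\begin{align*}
(\sigma,\ (x^aF_i\circ\eta)_{0\le a<m})&\colon F_iE_i\oplus\mathrm{Id}^{\oplus m}\to E_iF_i&&(m\ge0),\\
(\sigma,\ (\varepsilon\circ F_ix^a)_{0\le a<-m})&\colon F_iE_i\to E_iF_i\oplus\mathrm{Id}^{\oplus -m}&&(m\le0).
\end{align*}
\end{enumerate}
\end{definition}

The complexified Grothendieck group $K(\C)$ is an integrable $\g$-module, and RoCK weights of $\C$ are by definition those of $K(\C)$. Note that the first letter of a word is applied first, so that $1_{\alpha,\beta}E_{\alpha+\beta}X=E_\beta E_\alpha X$.

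\begin{example}\label{ex:cats}
The following are categorical representations of $\widehat{\mathfrak{sl}}_n$. The rank of the algebra or group supplies the $\delta$-coordinate of the weight, and Hecke actions are converted into KLR actions by \cite{BK,R1}.
\begin{enumerate}
\item[(i)] Modules over Ariki--Koike algebras of quantum characteristic $n\ge2$ with integral parameters, in any characteristic \cite{CR,BK}.
\item[(ii)] Category $\mathcal O$ of cyclotomic rational Cherednik algebras, for any multi charge \cite{S}.
\item[(iii)] Unipotent $\Bbbk\,\mathrm{GU}_m(\mathsf q)$-modules, $m\ge0$, where $p$ is odd and $-\mathsf q$ has odd order $n>1$ modulo $p$ \cite{DVV1}.
\item[(iv)] Unipotent modules of $\mathrm{Sp}_{2m}(\mathsf q)$ or of $\mathrm{SO}_{2m+1}(\mathsf q)$, $m\ge 0$, where $p$ and $\mathsf q$ are odd and $\mathsf q$ has even order $n>2$ modulo $p$ \cite{DVV2}.
\end{enumerate}
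In each case there is a homomorphism of $\widehat{\mathfrak{sl}}_n$-modules from a direct sum of Fock spaces onto $K(\C)$. It sends the standard basis to the classes of Specht modules, standard modules or unipotent characters.
\end{example}

\subsection{Dominant objects}

\begin{definition}
An object $X$ is \emph{dominant} if $E_\alpha X=0$ whenever $\theta(\alpha)<0$. The \emph{depth} of a nonzero dominant object $X$ is the largest $k$ with $E_{k\delta}X\ne0$. A dominant object is \emph{restricted} if $E_{k\delta}X=0$ for all $k>0$.
\end{definition}

If $X$ is dominant, so are its subquotients and the objects $E_{k\delta}X$.

\begin{lemma}\label{lem:dom}
If $\xi$ is RoCK, then every object of $\C_\xi$ is dominant.
\end{lemma}

\begin{proof}
Let $\theta(\alpha)<0$. By the PBW theorem, $U(\mathfrak n)_\alpha\subset\sum_{\beta\in\Phi_\theta}U(\mathfrak n)\g_\beta$. Hence $[E_\alpha X]=0$ for $X\in\C_\xi$, and so $E_\alpha X=0$.
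\end{proof}

\noindent{\bf Remark} (cf.\ \cite{W}). Every Weyl group orbit contains RoCK weights. Indeed, by (C1) the norms of the weights of $K(\C)$ in $\xi+Q$ are bounded above. Translations preserve $(\xi,\xi)$ and can make $(\xi,\beta)$ uniformly large for $\beta\in\Phi_\theta$. By \cite{CR}, weights in one orbit give derived equivalent categories.

\section{Imaginary Schur functions}

\subsection{$L_\bl$ and $\SF_\bl$}

An $R_{k\delta}$-module $N$ is \emph{semicuspidal} if $1_{\alpha,k\delta-\alpha}N=0$ whenever $\theta(\alpha)<0$. This is the notion attached in \cite{Kl,KM} to a balanced convex preorder.

\begin{theorem}[Kleshchev \cite{Kl}, Kleshchev--Muth \cite{KM}]\label{thm:KM}
\leavevmode
\begin{enumerate}
\item[(i)] The simple semicuspidal $R_{k\delta}$-modules $L_\bl$ are indexed by the $\bl\in\Pi^r$ with $|\bl|=k$. For $k=1$, no word occurs in two of them.
\item[(ii)] If $p=0$ or $p>k$, then the character of $L_\bl$ does not depend on $p$, and
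\[ 1_{j\delta,(k-j)\delta}L_\bl\cong\bigoplus_{|\bmu|=j,\ \bn}(L_\bmu\boxtimes L_\bn)^{\oplus c^\bl_{\bmu\bn}}\qquad(0\le j\le k). \]
\end{enumerate}
\end{theorem}

When $\bl$ has one nonempty component, (ii) is imaginary Schur--Weyl duality in the semisimple case. In general $L_\bl$ is the induction product of its $r$ components, so the Mackey filtration of the restriction has semisimple layers. Constituents of different layers differ in both tensor factors. By the K\"unneth formula they have no extensions, and the filtration splits.

Choose an idempotent $e_\bl\in R_{k\delta}$ such that $R_{k\delta}e_\bl$ is the graded projective cover of $L_\bl$. Then $\dim e_\bl L_\bmu$ is $1$ if $\bl=\bmu$ and $0$ otherwise.

\begin{definition}
For $|\bl|=k$ put $\SF^*_\bl=e_\bl E_{k\delta}$, and let $\SF_\bl$ be its left adjoint.
\end{definition}

The functor $\SF_\bl$ is a direct summand of a sum of products of the $F_i$. It is exact and preserves projectives.

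\subsection{$S_\bl$}

For the next theorem $\g$ is any affine Lie algebra. We write $q$ for the parameter $q_s$ of \cite{BN}, and take crystal lattices at $q=0$. Let $U^-_{\mathbb Z}$ be the integral form of the negative half $U^-$ of $U_q(\g)$. Up to the standard symmetries of $U_q(\g)$, the following is \cite[\S3, Theorem 3.13]{BN}.

\begin{theorem}[Beck--Nakajima]\label{thm:BN}
There are elements $S_\bl\in U^-_{\mathbb Z}$ of weight $-|\bl|\delta$, for $\bl\in\Pi^r$, with $S_\emptyset=1$ and $S_\bl S_\bmu=\sum_\bn c^\bn_{\bl\bmu}S_\bn$. There is a basis $\{F_{\mathbf a}S_\bl F'_{\mathbf b}\}$ of $U^-_{\mathbb Z}$, where $F_{\mathbf a}$ (resp.\ $F'_{\mathbf b}$) runs over the ordered monomials in divided powers of root vectors for the positive roots with $\theta<0$ (resp.\ $\theta>0$), such that:
\begin{enumerate}
\item[(i)] it is a basis of the crystal lattice, congruent modulo $q$ to the canonical basis;
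\item[(ii)] the difference between one of its elements and the corresponding canonical basis element is a combination of basis elements with $(\mathbf a,\mathbf b)\ne(0,0)$.
\end{enumerate}
\end{theorem}

Let $J=\sum_{\theta(\alpha)<0}U^-_{-\alpha}U^-$. This right ideal is stable under the bar involution. In weight $-k\delta$, the condition $(\mathbf a,\mathbf b)\neq(0,0)$ forces $\mathbf a\ne0$. By (ii), the canonical basis element corresponding to $S_\bl$ is therefore congruent to $S_\bl$ modulo $J$, and the other canonical basis elements of that weight lie in $J$. In particular
\begin{equation}\label{eq:bar}
\overline{S_\bl}\equiv S_\bl \pmod J .
\end{equation}

We return to symmetric $\g$, in its loop realization.

\begin{lemma}\label{lem:heis}
The labels in Theorem \ref{thm:KM} and signs $o_1,\dots,o_r$ can be chosen so that the following holds whenever $p=0$ or $p>|\bl|$. On classes of dominant objects, $\SF^*_\bl$ acts as $\prod_i s_{\lambda^{(i)}}$, where $\mathsf p_m$ is replaced by $o_i^m\,h_i\otimes t^m$ in the $i$-th factor.
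\end{lemma}

\begin{proof}
View $\ch N$ as the linear form on $U(\mathfrak n)_{k\delta}$ sending $e_{i_d}\cdots e_{i_1}$ to $\dim1_\bi N$. If $X$ is dominant, then $\mathrm{Hom}(P,E_{k\delta}X)$ is semicuspidal for each projective $P$. Hence
\begin{equation}\label{eq:u}
u[X]=\sum_{|\bmu|=k}\ch L_\bmu(u)\,[\SF^*_\bmu X]\qquad(u\in U(\mathfrak n)_{k\delta}).
\end{equation}
By Theorem \ref{thm:KM}(ii) we may compute the characters for $p=0$. They then belong to the dual canonical basis at $q=1$ \cite{VV,R2}. Transport $J$ and $S_\bl$ to $U(\mathfrak n)$ by the anti-isomorphism $f_i\mapsto e_i$. The forms $\ch L_\bmu$ vanish on $J$, so after relabelling they are dual to the $S_\bl$. The relabelling preserves Theorem \ref{thm:KM}(ii), because restriction is dual to multiplication. By \eqref{eq:u}, $\SF^*_\bl$ acts as $S_\bl$.

At $q=1$, the element $S_\bl$ is the stated product of Schur functions with $\mathsf p_m\mapsto\pm(\pm1)^m h_i\otimes t^m$, where the signs depend only on $i$ \cite{BCP,BN}. Transposing $\lambda^{(i)}$ multiplies $\mathsf p_m$ by $(-1)^{m-1}$, which removes the first sign if necessary.
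\end{proof}

We use these labels from now on.

\section{The product theorem of arbitrary level}

\subsection{Generated subobjects}

Let $X$ be an object and $Y\subset E_{a\delta}X$ a subobject. We write $\gen Y_a$ for the smallest subobject $X'\subset X$ such that $Y\subset E_{a\delta}X'$. It is the image of the map adjoint to the inclusion of $Y$. Thus $\gen{Y+Y'}_a=\gen Y_a+\gen{Y'}_a$, and $\gen Y_a\ne0$ if $Y\ne0$.

Everything in \S\S4.2--4.4 rests on the following statement. We postpone its proof to Section 5.

\begin{proposition}\label{key}
Let $X$ be dominant and let $Y\subset E_{a\delta}X$ be a nonzero $R_{a\delta}$-stable subobject.
\begin{enumerate}
\item[(i)] $\dep\gen Y_a\le a+\dep Y$.
\item[(ii)] If $Y$ is restricted and $0\le j\le a$, then
\[ E_{j\delta}\gen Y_a=\gen{1_{j\delta,(a-j)\delta}Y}_{a-j} \]
as subobjects of $E_{j\delta}X$. In particular $E_{a\delta}\gen Y_a=Y$.
\end{enumerate}
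\end{proposition}

\subsection{Simple objects}

In this subsection the weights need not be RoCK.

\begin{lemma}\label{lem:class}
Let $L$ be a dominant simple object of depth $k$. Then $E_{k\delta}L\cong L_\bl\otimes D$ as objects with an $R_{k\delta}$-action, where $|\bl|=k$ and $D$ is a restricted simple object. The pair $(\bl,D)$ determines $L$ up to isomorphism.
\end{lemma}

\begin{proof}
The object $E_{k\delta}L$ is restricted. If $Y$ is a nonzero $R_{k\delta}$-stable subobject of it, then $\gen Y_k=L$. Hence $Y=E_{k\delta}L$ by Proposition \ref{key}(ii).

Choose a simple subobject $D$ of $E_{k\delta}L$ and a simple $R_{k\delta}$-submodule $N$ of $\mathrm{Hom}(D,E_{k\delta}L)$. The evaluation map $N\otimes D\to E_{k\delta}L$ is injective and has $R_{k\delta}$-stable image, so it is an isomorphism. The module $N$ is semicuspidal because $L$ is dominant.

Suppose that $L'$ gives the same pair. Let $Y\subset E_{k\delta}(L\oplus L')$ be the graph of an $R_{k\delta}$-equivariant isomorphism $E_{k\delta}L\to E_{k\delta}L'$. Since $E_{k\delta}\gen Y_k=Y$, the subobject $\gen Y_k$ of $L\oplus L'$ is proper and has nonzero projection to both summands. Thus $L\cong\gen Y_k\cong L'$.
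\end{proof}

We write $L=L(\bl,D)$, and $P(\bl,D)$ for its projective cover. In particular $L(\emptyset,D)=D$.

\begin{theorem}\label{thm:branch}
Let $L(\bl,D)$ be a dominant simple object, and suppose that $p=0$ or $p>|\bl|$. Then for all $j\ge0$ there is an $R_{j\delta}$-equivariant isomorphism
\[ E_{j\delta}L(\bl,D)\cong\bigoplus_{|\bmu|=j,\ \bn}\bigl(L_\bmu\otimes L(\bn,D)\bigr)^{\oplus c^{\bl}_{\bmu\bn}} . \]
\end{theorem}

\begin{proof}
Put $L=L(\bl,D)$ and $k=|\bl|$. For $j\ge k$ the assertion holds by definition. Let $j<k$, and put $b=k-j$ and $X=E_{j\delta}L$. Then $X$ is dominant of depth at most $b$, and
\begin{equation}\label{eq:res}
E_{b\delta}X\cong(1_{j\delta,b\delta}L_\bl)\otimes D .
\end{equation}

We first show that no nonzero subobject $X'\subset X$ has $E_{b\delta}X'=0$. Such an $X'$ would have depth less than $b$. So would $Y'=R_{j\delta}X'$, which is a quotient of a direct sum of copies of $X'$. By Proposition \ref{key}(i), $L=\gen{Y'}_j$ would have depth less than $k$, a contradiction.

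By \eqref{eq:res} and Theorem \ref{thm:KM}(ii), $E_{b\delta}X$ is a direct sum of $R_{b\delta}$-stable subobjects $Y_s\cong L_{\bn_s}\otimes D$. Put $X_s=\gen{Y_s}_b$. Proposition \ref{key}(ii), applied to $Y=E_{k\delta}L$, gives
\[ X=\gen{E_{b\delta}X}_b=\sum_s X_s . \]
Applied to $Y_s$, it gives $E_{b\delta}X_s=Y_s$. If $X'$ is a proper subobject of $X_s$, then $E_{b\delta}X'$ is a proper $R_{b\delta}$-stable subobject of $Y_s$, hence zero. By the previous paragraph $X'=0$. So $X_s$ is simple, and $X_s\cong L(\bn_s,D)$.

Thus $X$ is semisimple, and $X\cong\bigoplus_\bn N_\bn\otimes L(\bn,D)$ with $R_{j\delta}$-modules $N_\bn=\mathrm{Hom}(L(\bn,D),X)$. Applying $E_{b\delta}$ and comparing with \eqref{eq:res}, we get $\bigoplus_\bn N_\bn\boxtimes L_\bn\cong1_{j\delta,b\delta}L_\bl$. Theorem \ref{thm:KM}(ii) now identifies $N_\bn$.
\end{proof}

\subsection{Projective objects}

\begin{theorem}\label{thm:main}
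Let $\xi$ be a RoCK weight of $\C$.
\begin{enumerate}
\item[(i)] The classes of the restricted simple objects of $\C_\xi$ form a basis of the vacuum space $\Omega_\xi$ of $K(\C)$. The object $L(\bl,D)$ exists for every $\bl\in\Pi^r$ and every restricted simple $D\in\C_{\xi+|\bl|\delta}$. These are the simple objects of $\C_\xi$, each listed once.
\item[(ii)] Suppose that $p=0$ or $p>w(\xi)$. For every simple object $L(\bmu,D)$ of $\C_{\xi+|\bl|\delta}$,
\[ \SF_\bl P(\bmu,D)\cong\bigoplus_\bn P(\bn,D)^{\oplus c^\bn_{\bl\bmu}} . \]
In particular, $P(\bl,D)\cong\SF_\bl P(D)$ for every restricted simple $D\in\C_{\xi+|\bl|\delta}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\rho(\eta)$ be the number of restricted simple objects of weight $\eta$. Their classes are killed by $\g_{m\delta}\subset U(\mathfrak n)_{m\delta}$ for all $m>0$, so $\rho(\eta)\le\dim\Omega_\eta$. By Lemmas \ref{lem:dom} and \ref{lem:class}, the simple objects of $\C_\xi$ inject into the set of pairs $(\bl,D)$. Using \eqref{eq:count} we obtain
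\begin{equation}\label{eq:squeeze}
\dim K(\C)_\xi\le\sum_\bl\rho(\xi+|\bl|\delta)\le\sum_\bl\dim\Omega_{\xi+|\bl|\delta}=\dim K(\C)_\xi .
\end{equation}
So both inequalities are equalities, which proves (i).

(ii) The object $\SF_\bl P(\bmu,D)$ is projective, so it is determined by its head. A simple object $L(\bn,D')$ of $\C_\xi$ has $|\bn|\le w(\xi)$. Theorem \ref{thm:branch} therefore gives
\begin{equation}\label{eq:skew}
\SF^*_\bl L(\bn,D')\cong\bigoplus_{\boldsymbol\kappa}L(\boldsymbol\kappa,D')^{\oplus c^\bn_{\bl\boldsymbol\kappa}} .
\end{equation}
By adjunction, $\mathrm{Hom}(\SF_\bl P(\bmu,D),L(\bn,D'))$ has dimension $c^\bn_{\bl\bmu}$ if $D'\cong D$, and is zero otherwise.
\end{proof}

\subsection{Decomposition numbers}

Under the hypotheses of Theorem \ref{thm:main}(ii), formula \eqref{eq:skew} shows that
\begin{equation}\label{eq:mult}
[v:L(\bl,D)]=[\SF^*_\bl v:D]\qquad(v\in K(\C)_\xi).
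\end{equation}

Let $\g=\widehat{\mathfrak{sl}}_n$, and let $\mathbf F$ be a direct sum of Fock spaces of level $\ell$ at $q=1$. A standard basis vector $|\bs\rangle$ is given by $\ell$ abaci, each with runners $1,\dots,n$. The generator $f_i$ moves a bead from a position $y\equiv i \pmod n$ to $y+1$. Let $\sigma^{(d)}_c$ be the partition read from runner $c$ of the $d$-th abacus. For a fixed summand and a fixed $\ell$-tuple of $n$-cores, we identify
\[ |\bs\rangle=\prod_{c,d}s_{\sigma^{(d)}_c}(X^{(d)}_c), \]
where the $X_c^{(d)}$ are disjoint sets of variables. Put $X_c=X^{(1)}_c\cup\dots\cup X^{(\ell)}_c$.

Suppose we are given a homomorphism of $\g$-modules $\mathbf F\to K(\C)$, $|\bs\rangle\mapsto\Delta(\bs)$, as in Example \ref{ex:cats}. The column of the decomposition matrix belonging to a simple object $L$ is
\[ \mathbf d(L)=\sum_\bs[\Delta(\bs):L]\,|\bs\rangle . \]

\begin{corollary}\label{cor:dec}
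Let $\xi$ be RoCK for $\mathbf F$ and for $\C$, and let $p=0$ or $p>w(\xi)$. For every simple object $L(\bl,D)$ of $\C_\xi$,
\[ \mathbf d(L(\bl,D))=\prod_{i=1}^{n-1}\Bigl(\sum_{\alpha,\beta\in\Pi}c^{\lambda^{(i)}}_{\alpha\beta}\,s_\alpha(X_i)\,s_{\beta'}(X_{i+1})\Bigr)\cdot\mathbf d(D). \]
\end{corollary}

\begin{proof}
By \eqref{eq:mult} and Lemma \ref{lem:heis}, we have to compute $h_i\otimes t^m$ on the weight spaces $\mathbf F_{\xi+k\delta}$ with $k\ge0$. The root vectors for $\Phi_\theta$ kill these spaces. So on each abacus, for $a<b$, no bead on runner $b$ is in a larger position than a gap on runner $a$.

The $c$-th diagonal matrix unit times $t^m$ moves a bead on runner $c$ from a position $y$ to a gap at $y-mn$. The sign is given by the number of beads passed. The positions passed on runners $a<c$ are all beads, and those on runners $b>c$ are all gaps. By the Murnaghan--Nakayama rule, this operator is $(-1)^{m(c-1)}$ times the adjoint of multiplication by $\mathsf p_m(X_c)$. Hence $o_i^m h_i\otimes t^m$ is adjoint to multiplication by
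\[ \bigl((-1)^{i-1}o_i\bigr)^m\bigl(\mathsf p_m(X_i)+(-1)^{m-1}\mathsf p_m(X_{i+1})\bigr). \]

By Theorem \ref{thm:KM}(i) and the proof of Lemma \ref{lem:heis}, the element $o_i\,h_i\otimes t$ is congruent modulo $J$ to a positive multiple of a monomial in the Chevalley generators. Such a monomial has a nonnegative matrix on $\mathbf F$, so $(-1)^{i-1}o_i=1$. Finally, the substitution $\mathsf p_m\mapsto\mathsf p_m(X_i)+(-1)^{m-1}\mathsf p_m(X_{i+1})$ sends $s_\lambda$ to $\sum c^\lambda_{\alpha\beta}s_\alpha(X_i)s_{\beta'}(X_{i+1})$.
\end{proof}

\begin{corollary}\label{cor:adj}
Let $\C$ and $\C'$ be categorical representations, possibly over different fields, which both satisfy the hypotheses of Theorem \ref{thm:main}(ii) at $\xi$. Let $A\colon K(\C)\to K(\C')$ be a homomorphism of $\g$-modules, for example reduction modulo $p$. Then in weight $\xi$,
\[ [A\,L(\bn,D):L(\bl,D')]=\sum_\bmu c^\bn_{\bl\bmu}\,[A\,L(\bmu,D):D'] . \]
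\end{corollary}

\begin{proof}
By Lemma \ref{lem:heis}, $A$ commutes with $\SF^*_\bl$ on this weight space. (If $|\bl|$ exceeds $w(\xi)$ for $\C$, both composites are zero.) Now use \eqref{eq:mult} in $\C'$ and \eqref{eq:skew} in $\C$.
\end{proof}

\begin{example}
(i) For Hecke algebras of symmetric groups, $K(\C)$ is the basic representation, whose vacuum space is spanned by the extremal vectors. So $\mathbf d(D)$ is a single $n$-core, and Corollary \ref{cor:dec} is the formula of \cite{LM,CT,JLM}.

(ii) Take Ariki--Koike algebras with $n=2$ and highest weight $2\Lambda_0$, and let $\xi$ be a RoCK weight in the orbit of $2\Lambda_0-w\delta$. For $w=0,\dots,5$ the block has $1,1,3,5,10,16$ simple modules. By \eqref{eq:count}, the numbers of restricted ones are $1,0,1,1,2,2$. For $w=5$, and $p=0$ or $p>5$, fourteen of the sixteen columns are therefore computed from smaller blocks.
\end{example}

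\subsection{The $q$-analogue in all affine types}\label{sec:q}

Let $\g$ be any affine Lie algebra. A \emph{based module} is a $U_q(\g)$-module $M$ in the category $\mathcal O_{\mathrm{int}}$, with a compatible bar involution, a lower crystal basis $(\mathcal L,\mathcal B)$ and a global basis $\{G(b)\}_{b\in\mathcal B}$ \cite{Kas}. The $\mathbb Q[q^{\pm1}]$-span of the global basis is required to be stable under divided powers. Examples are tensor products of integrable highest weight modules, and Uglov's Fock spaces. We assume that $M$ has positive level.

By \cite{Kas}, $(M,\mathcal L,\mathcal B)$ is isomorphic to a direct sum of irreducible modules with their standard crystal bases. Let $v$ run over the highest weight vectors of the summands. We call $b\in\mathcal B$ \emph{restricted} if it is the class of a vector $F'_{\mathbf b}v$.

\begin{theorem}\label{thm:q}
Let $\xi$ be RoCK for $M$. Consider the pairs $(\bl,b)$ with $\bl\in\Pi^r$ and $b\in\mathcal B$ restricted of weight $\xi+|\bl|\delta$. The map $(\bl,b)\mapsto S_\bl G(b)$ is a bijection from these pairs onto the global basis of $M_\xi$.
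\end{theorem}

\begin{proof}
We work in the weights $\eta=\xi+m\delta$ with $m\ge0$, all of which are RoCK. If $\theta(\alpha)<0$, then each basis element of $U^-_{-\alpha}$ in Theorem \ref{thm:BN} begins with a root vector for $\Phi_\theta$. Hence $(JM)_\eta=0$. By \eqref{eq:bar}, the maps $S_\bl$ between these weight spaces commute with the bar involution. They also preserve the integral form.

By Theorem \ref{thm:BN}(i), the vectors $F_{\mathbf a}S_\bmu F'_{\mathbf b}v$ span $\mathcal L$, and their nonzero classes modulo $q\mathcal L$ list $\mathcal B$ without repetition. In weight $\eta$, those with $\mathbf a\neq0$ vanish. Since the $S_\bl$ multiply by the Littlewood--Richardson rule, they preserve $\mathcal L$ in these weights. So each element of $\mathcal B_\eta$ is uniquely of the form $S_\bmu b$ with $b$ restricted, and every such $S_\bmu b$ lies in $\mathcal B\cup\{0\}$.

A bar-invariant integral element of $\mathcal L$ is determined by its class. With the convention $G(0)=0$, it follows that
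\begin{equation}\label{eq:qLR}
S_\bl\,G(S_\bmu b)=\sum_\bn c^\bn_{\bl\bmu}\,G(S_\bn b).
\end{equation}
In particular $S_\bl G(b)=G(S_\bl b)$. It remains to show that $S_\bl b\ne0$.

Let $V$ be the specialization of $M$ at $q=1$, and let $\rho(\eta)$ be the number of restricted elements of $\mathcal B_\eta$. For $k>0$, every integral element of weight $-k\delta$ acts on $M_{\eta+k\delta}$ as an integral combination of the $S_\bl$ with $|\bl|=k$. By \eqref{eq:qLR}, $(\mathfrak s_-V)_\eta$ is contained in the span of the non-restricted basis vectors. Hence $\rho(\eta)\le\dim(V/\mathfrak s_-V)_\eta=\dim\Omega_\eta$. Now \eqref{eq:squeeze} holds with $V$ in place of $K(\C)$. Equality in its first step says that no $S_\bl b$ is zero.
\end{proof}

\begin{example}\label{ex:uglov}
The sum of Uglov's Fock spaces with given $s_1+\dots+s_\ell$ is a sum of based $U_{-q^{-1}}(\widehat{\mathfrak{sl}}_\ell)$-modules of level $n$, with global basis $G^-$ \cite{U}. In the classical limit, a root vector for $\Phi_\theta$ moves a bead from position $y$ of component $b$ to position $y-mn$ of component $a$, where $a<b$ and $m\ge0$. On the vector $|\bl;\boldsymbol s\rangle$ this is possible only if $|\bl|>s_a-s_b$. So these root vectors kill the weight spaces occurring in Theorem A, and by $\mathfrak{sl}_2$-theory those weights are RoCK. Theorem \ref{thm:q} then factorizes $G^-$ with $\ell-1$ Schur functions. Theorem A has one more, because it also uses the bosons of $\widehat{\mathfrak{gl}}_\ell$.
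\end{example}

\section{Proof of Proposition \ref{key}}

The idea is to record a subobject of $X$ through subobjects of all the $E_\bi X$ at once. In this form, passing to the generated subobject commutes with the functors $E_i$.

\subsection{Systems of subobjects}

\begin{definition}
A \emph{system} in an object $X$ is a family $Z$ of subobjects $Z_\bi\subset E_\bi X$, indexed by all words, such that
\begin{enumerate}
\item[(a)] $\bigoplus_{\bi\in I^\alpha}Z_\bi$ is $R_\alpha$-stable for every $\alpha\in Q_+$;
\item[(b)] $E_lZ_\bi\subset Z_{\bi l}$ for every word $\bi$ and every $l\in I$.
\end{enumerate}
Let $\gen Z$ be the smallest subobject $X'\subset X$ with $Z_\bi\subset E_\bi X'$ for all $\bi$. For a word $\bh$, the \emph{shifted system} $Z^\bh$ in $E_\bh X$ is defined by $Z^\bh_\bi=Z_{\bh\bi}$.
\end{definition}

By adjunction, $\gen Z$ is the sum of the images of the maps $F_{i_1}\cdots F_{i_d}Z_\bi\to X$. Sorting the words by their first letter gives
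\begin{equation}\label{eq:rec}
\gen Z=Z_\emptyset+\sum_{l\in I}\im\bigl(F_l\gen{Z^l}\to X\bigr).
\end{equation}
Let $Z$ and $Z'$ be systems in $X$ and $X'$. If $f\colon X\to X'$ satisfies $(E_\bi f)(Z_\bi)\subset Z'_\bi$ for all $\bi$, then $f\gen Z\subset\gen{Z'}$. By (a), this applies to $x\colon E_iX\to E_iX$ and $\tau\colon E_iE_lX\to E_lE_iX$, so that
\begin{equation}\label{eq:stable}
x\gen{Z^i}\subset\gen{Z^i},\qquad\tau\gen{Z^{li}}\subset\gen{Z^{il}} .
\end{equation}

\subsection{An exchange rule for systems}

\begin{lemma}\label{lem:exchange}
For every system $Z$ and every word $\bh$, we have $E_\bh\gen Z=\gen{Z^\bh}$.
\end{lemma}

\begin{proof}
It suffices to treat a single letter $i$. The inclusion $\gen{Z^i}\subset E_i\gen Z$ follows from the minimality of $\gen{Z^i}$. For the reverse inclusion we may assume $X\ne0$. We use induction on the largest length of a word $\bi$ with $E_\bi X\neq0$, which exists by (C1). Thus the lemma is known for systems in each $E_lX$.

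Apply $E_i$ to \eqref{eq:rec}. The first term gives $E_iZ_\emptyset\subset Z_i\subset\gen{Z^i}$. For the other terms, fix $l$ and put $W=\gen{Z^l}$. Let $\iota\colon W\to E_lX$ be the inclusion and $g\colon F_lW\to X$ its adjoint, so that $E_lg\circ\eta=\iota$. We must show that the image of $E_ig$ lies in $\gen{Z^i}$.

In each case of (C4), $E_iF_lW$ is the sum of the image of $\sigma\colon F_lE_iW\to E_iF_lW$ and, if $i=l$, the images of the maps $x^a\circ\eta\colon W\to E_iF_iW$. We treat these maps in turn.

Let $i=l$. By naturality, $E_ig\circ x^a\circ\eta=x^a\circ\iota$. Its image lies in $\gen{Z^i}$ by \eqref{eq:stable}.

The map $E_ig\circ\sigma\colon F_lE_iW\to E_iX$ is adjoint to
\[ E_lE_ig\circ\tau\circ E_i\eta=\tau\circ E_i\iota\colon\ E_iW\to E_lE_iX . \]
By induction $E_iW=\gen{Z^{li}}$. By \eqref{eq:stable}, the image of $\tau\circ E_i\iota$ lies in $\gen{Z^{il}}\subset E_l\gen{Z^i}$. By adjunction, the image of $E_ig\circ\sigma$ lies in $\gen{Z^i}$.
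\end{proof}

\subsection{Systems in dominant objects}

\begin{proof}[Proof of Proposition \ref{key}]
Define a system $Z$ in $X$ by
\[ \bigoplus_{\bk\in I^{a\delta+\beta}}Z_\bk=R_{a\delta+\beta}\,E_\beta Y\qquad(\beta\in Q_+), \]
and $Z_\bk=0$ for all other words. If $Y\subset E_{a\delta}X'$, then $Z_\bk\subset E_\bk X'$ for all $\bk$. So $\gen Z=\gen Y_a$, and Lemma \ref{lem:exchange} gives
\begin{equation}\label{eq:sum}
E_{j\delta}\gen Y_a=\bigoplus_{\bh\in I^{j\delta}}\gen{Z^\bh}\qquad(j\ge0).
\end{equation}

Put $Y_\bi=1_\bi Y$. The object $E_\beta Y$ is stable under $R_{a\delta}\otimes R_\beta$. By \eqref{eq:shuffle}, for $\bh\in I^{j\delta}$ and any word $\bk$ we have
\begin{equation}\label{eq:terms}
Z_{\bh\bk}=\sum\tau_u\,(E_\bj Y_\bi).
\end{equation}
The sum is over $\bi\in I^{a\delta}$, words $\bj$, and shuffles $u$ of $\bi$ and $\bj$ which produce $\bh\bk$.

Consider a nonzero term. The word $\bh$ is a shuffle of a prefix of $\bi$ and a prefix of $\bj$. Let $\gamma$ and $\gamma'$ be the weights of these prefixes, so that $\gamma+\gamma'=j\delta$. Then $E_\gamma X\ne0$ and $E_{\gamma'}Y\ne0$. Both $X$ and $Y$ are dominant, so $\theta(\gamma)\ge0$ and $\theta(\gamma')\ge0$. These two numbers add up to zero, so both vanish. Since $\ker\theta=\mathbb Z\delta$, we get
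\begin{equation}\label{eq:bound}
\gamma=m\delta,\quad\gamma'=m'\delta,\quad m+m'=j,\quad m\le a,\quad m'\le\dep Y .
\end{equation}

(i) If $j>a+\dep Y$, then \eqref{eq:bound} has no solution. So all the systems $Z^\bh$ vanish, and \eqref{eq:sum} is zero.

(ii) Put $W=\gen{1_{j\delta,(a-j)\delta}Y}_{a-j}\subset E_{j\delta}X$. By minimality, $W\subset E_{j\delta}\gen Y_a$. For the reverse inclusion, by \eqref{eq:sum} it suffices to show that every nonzero term of \eqref{eq:terms} lies in $E_\bk W$.

Since $Y$ is restricted, $m'=0$. Thus $\bi=\bh\bi'$ for some word $\bi'$, and $u$ fixes the places occupied by $\bh$. By the definition of $W$ we have $Y_{\bh\bi'}\subset E_{\bi'}W$, hence $E_\bj Y_\bi\subset E_{\bi'\bj}W$. The element $\tau_u$ involves only the strands after $\bh$. It therefore acts by a natural transformation $E_{\bi'\bj}\to E_\bk$ evaluated at $E_{j\delta}X$, and so it maps $E_{\bi'\bj}W$ into $E_\bk W$.
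\end{proof}

\end{document}
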